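\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Frobenius structure on equivariant cohomology]
{Formal Frobenius manifold structure on equivariant cohomology
by a single conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao and Zhou that the equivariant
cohomology of a closed K\"ahler manifold with a holomorphic Hamiltonian
action is a formal Frobenius manifold over the ring of invariant
polynomials. On the kernel of the Koszul operator, one explicit
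automorphism turns the Cartan differential into the de Rham differential.
\end{abstract}

\maketitle

Frobenius manifolds are Dubrovin's geometric language for the WDVV
equations \cite{Dub}. Barannikov and Kontsevich \cite{Bar-Kon} and Manin
\cite{Man} showed how to obtain formal ones from a DGBV algebra, provided
its cohomology is free with a perfect pairing and two natural inclusions
are quasi-isomorphisms. In an application, the work lies in checking these
hypotheses. Cao and Zhou \cite[Theorems 5.1 and 6.1]{Cao-Zho1} checked them
for the Cartan model of a closed K\"ahler manifold on which a compact
connected Lie group acts in a Hamiltonian way by holomorphic isometries.

The argument in \cite{Cao-Zho1} treats injectivity and surjectivity for
each inclusion separately, by four inductions on the polynomial degree.
Lin and Sjamaar \cite{Lin-Sja} later proved an equivariant
$d\delta$-lemma, which yields both quasi-isomorphisms, under the weaker
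assumption of the strong Lefschetz property. Starting from the ordinary
$d\delta$-lemma, they compare three spectral sequences to get equivariant
formality, and then use that to solve a system of equations inductively.
Lin and Yang \cite{Lin-Yan} extended this method to foliations and applied
it to Frobenius manifolds.

In this paper we verify the hypotheses with no induction and no spectral
sequence. Write the Cartan differential as $D=d-C$. Let $\Delta$ be the
Koszul operator, $G$ the Green operator, and $T=1-d^*GC$. We show that
$$T\Delta=\Delta T,\qquad\text{and}\qquad D=T^{-1}dT\ \text{ on }\Ker\Delta.$$
So the ordinary Hodge decomposition of $\Ker\Delta$, moved by $T^{-1}$, is
a decomposition for $D$. Both quasi-isomorphisms, the freeness of the
cohomology and the pairing are read off from it.

The operator $T$ is not new. Allday \cite{All} used $T^{-1}$ to extend
closed forms when equivariant formality is already known. Allday and Puppe
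\cite[Theorem 3.8 and Remark 3.14(3)]{All-Pup} used it to describe the
minimal Hirsch--Brown model, and they have an equivalent form of our
identity (\ref{eqn:defect}) in the small Cartan model. The moment map
formula of Lemma \ref{lm:moment} is from \cite{Cao-Zho1}, and we prove it
as in \cite[Proposition 2.5]{Lin-Sja}. What we add is the observation that
in the K\"ahler case $T$ commutes with $\Delta$, that the error term in
(\ref{eqn:defect}) vanishes on $\Ker\Delta$, and that these two facts give
the whole theorem.

We recall the general construction in \S1 and the DGBV structure of the
Cartan model in \S2. The conjugation is carried out in \S3. The main theorem
is deduced in \S4, where we also write down the normalized universal
solution.

\section{DGBV algebras and their potential functions}

Let $\bk$ be a commutative $\bQ$-algebra and $\cA$ a graded commutative
$\bk$-algebra with $1$. A {\em DGBV structure} on $\cA$ is a pair of odd
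$\bk$-linear operators $\delta,\Delta$ with
$\delta^2=\Delta^2=\delta\Delta+\Delta\delta=0$, such that $\delta$ is a
derivation and, for each homogeneous $a$, the map
$$b\mapsto[a\bullet b]
=(-1)^{|a|}\bigl(\Delta(ab)-(\Delta a)b-(-1)^{|a|}a\Delta b\bigr)$$
is a derivation of parity $|a|+1$. An {\em integral} is an even
$\bk$-linear map $\int:\cA\to\bk$ with
\begin{equation}\label{eqn:integral}
\int(\delta a)b=(-1)^{|a|+1}\int a\,\delta b,\qquad
\int(\Delta a)b=(-1)^{|a|}\int a\,\Delta b.
\end{equation}

Suppose that $e_0=1,e_1,\dots,e_N\in\Ker\delta\cap\Ker\Delta$ are
homogeneous and represent a basis of $H=H(\cA,\delta)$. Let $x^p$ be the
dual coordinates, with $x^p$ of the same parity as $e_p$. A {\em normalized
universal solution} is an even series
$\Gamma=\sum_{m\ge1}\Gamma_m\in\cA[[x]]$, with $\Gamma_m$ of degree $m$
in $x$, such that
$$\delta\Gamma+\tfrac12[\Gamma\bullet\Gamma]=0,\qquad\Gamma_1=x^pe_p,$$
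and such that for $m\geq2$ the term $\Gamma_m$ is $\Delta$-exact and does
not involve $x^0$.

As in \cite{Cao-Zho1}, the DGBV construction refers to the following
general theorem \cite{Bar-Kon}, \cite[\S\S4--6]{Man}; see also
\cite{Cao-Zho2}.

\begin{theorem}[Barannikov--Kontsevich, Manin]\label{thm:BKM}
Let $(\cA,\delta,\Delta)$ be a DGBV algebra over $\bk$ with an integral.
Assume that
\begin{itemize}
\item[(a)] $H=H(\cA,\delta)$ is a free $\bk$-module of finite rank;
\item[(b)] the pairing $\int ab$ on $H$ has an invertible matrix over $\bk$;
\item[(c)] the inclusions
$i:(\Ker\Delta,\delta)\hookrightarrow(\cA,\delta)$ and
$j:(\Ker\delta,\Delta)\hookrightarrow(\cA,\Delta)$ are quasi-isomorphisms.
\end{itemize}
Then a normalized universal solution $\Gamma$ exists, and
\begin{equation}\label{eqn:potential}
\Phi=\int\Bigl(\tfrac16\Gamma^3-\tfrac14\Gamma^2(\Gamma-\Gamma_1)\Bigr)
\in\bk[[x]]
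\end{equation}
is the potential of a formal Frobenius manifold structure with identity on
$H$. That is, $\Phi$ solves the graded WDVV equations for the pairing in
{\rm(b)}, and $\partial/\partial x^0$ is the identity of the resulting
product.
\end{theorem}

\section{Cartan model of a Hamiltonian action}

From now on $(M,\omega)$ is a closed K\"ahler manifold of complex dimension
$n$, and $K$ is a compact connected Lie group acting on $M$ by holomorphic
isometries, with an equivariant moment map. Choose a basis $\xi_a$ of the
Lie algebra $\fk$, with dual basis $\Theta^a$. Let $\iota_a$ be contraction
with the vector field of $\xi_a$. The moment map is $\mu=\Theta^a\mu_a$,
where $d\mu_a=\iota_a\omega$. Put
$$R=S(\fk^*)^K,\qquad\cA=\bigl(S(\fk^*)\otimes\Omega^*(M)\bigr)^K,\qquad
C=\Theta^a\iota_a,\qquad D=d-C.$$
On $\cA$ one has $C^2=dC+Cd=0$, and $H^*_K(M)=H(\cA,D)$; see
\cite[Chapter 7]{BGV}. Equivariance of the moment map says that
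$\mu\in\cA$. Every linear operator on $\Omega^*(M)$ that commutes with $K$
acts $R$-linearly on $\cA$, and we denote it there by the same letter.

Let $L=\omega\wedge$ and let $\Lambda$ be its adjoint, which is contraction
with the Poisson bivector. Recall that $[\Lambda,L]=n-k$ on $k$-forms.
Koszul \cite{Kos} showed that $d$ and $\Delta=[\Lambda,d]$ form a DGBV
structure on $\Omega^*(M)$.

\begin{lemma}\label{lm:moment}
$C=\mu\Delta-\Delta\mu$ as operators on $\cA$.
\end{lemma}

\begin{proof}
The operator $\Lambda$ commutes with $\mu_a$ and with $\iota_a$, and
$[d,\mu_a]=d\mu_a\wedge{}=[\iota_a,L]$. Therefore
$$[\Delta,\mu_a]=[\Lambda,[d,\mu_a]]=[\Lambda,[\iota_a,L]]
=[\iota_a,[\Lambda,L]]=-\iota_a.$$
Multiply by $\Theta^a$ and sum.
\end{proof}

\begin{proposition}\label{prop:DGBV}
$(\cA,D,\Delta)$ is a DGBV algebra over $R$, and $\int_M:\cA\to R$ is an
integral.
\end{proposition}

\begin{proof}
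By Lemma \ref{lm:moment} and $\Delta^2=0$, the derivation $C$ anticommutes
with $\Delta$. With Koszul's result, this gives the DGBV structure.

A contraction has no component of top degree. So $\int_MD\alpha=0$ by
Stokes' theorem, which gives the first identity in (\ref{eqn:integral}).
For the same reason a contraction can be moved across a wedge product under
$\int_M$, up to sign. Doing so twice gives
$\int_M\Lambda\alpha\wedge\beta=\int_M\alpha\wedge\Lambda\beta$. Hence
$$\int_M(\Lambda d-d\Lambda)\alpha\wedge\beta
=(-1)^{|\alpha|+1}\int_M\alpha\wedge(d\Lambda-\Lambda d)\beta,$$
which is the second identity.
\end{proof}

\section{Conjugation of the Cartan differential}

Let $\square$ be the Laplacian, $\cH$ the space of harmonic forms, $P$ the
harmonic projection and $G$ the Green operator. Put $h=d^*G$. The K\"ahler
identities (see \cite[\S5]{DGMS}) say that $\Delta=-(d^c)^*$, that $\Delta$
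anticommutes with $d^*$, and that $\Delta\Delta^*+\Delta^*\Delta=\square$.
In particular $\Delta$ commutes with $G$ and $P$ and kills $\cH$. Thus
\begin{equation}\label{eqn:Hodge}
dh+hd=1-P,\qquad h\Delta=-\Delta h,\qquad P\Delta=\Delta P=0.
\end{equation}
All these operators commute with $K$, so (\ref{eqn:Hodge}) holds on $\cA$.
From here on, kernels and images are taken in $\cA$.

Being connected, $K$ acts trivially on $\cH\cong H^*(M)$, so
$P\cA=R\otimes\cH$. If $\Delta\alpha=0$, then
$\alpha=P\alpha+\Delta\Delta^*G\alpha$. This gives the decomposition
\begin{equation}\label{eqn:ordinary}
\Ker\Delta=(R\otimes\cH)\oplus\Img\Delta.
\end{equation}
The differential $d$ vanishes on the first summand. The second is acyclic
for $d$, because by (\ref{eqn:Hodge}) it is preserved by $h$ and satisfies
$dh+hd=1$.

\begin{lemma}\label{lm:T}
The operator $T=1-hC$ is an $R$-linear automorphism of $\cA$ of degree zero
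that commutes with $\Delta$. For $\alpha\in\Ker\Delta$,
$$dT\alpha=TD\alpha\qquad\text{and}\qquad T\alpha-\alpha\in\Img\Delta.$$
\end{lemma}

\begin{proof}
The operator $hC$ preserves the total degree and lowers the form degree by
two. So it is nilpotent, and $T$ is invertible. It commutes with $\Delta$
because $h$ and $C$ both anticommute with $\Delta$. Using $C^2=0$ and
$Cd=-dC$, we find
\begin{equation}\label{eqn:defect}
dT-TD=C-dhC-hdC=PC.
\end{equation}
If $\Delta\alpha=0$, then $C\alpha=-\Delta(\mu\alpha)$ by Lemma
\ref{lm:moment}. Hence $PC\alpha=0$ and
$T\alpha-\alpha=-\Delta h(\mu\alpha)$, by (\ref{eqn:Hodge}).
\end{proof}

So $T$ is an isomorphism of complexes $(\Ker\Delta,D)\to(\Ker\Delta,d)$
that maps $\Img\Delta$ onto itself. Applying $T^{-1}$ to
(\ref{eqn:ordinary}), we obtain

\begin{corollary}\label{cor:split}
Let $E=T^{-1}(R\otimes\cH)$. Then $\Ker\Delta=E\oplus\Img\Delta$, the
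differential $D$ vanishes on $E$, and $(\Img\Delta,D)$ is acyclic.
\end{corollary}

The rest is the linear algebra familiar from the $dd^c$-lemma \cite{DGMS}.

\begin{theorem}\label{thm:quasi}
The inclusions $i:(\Ker\Delta,D)\hookrightarrow(\cA,D)$ and
$j:(\Ker D,\Delta)\hookrightarrow(\cA,\Delta)$ are quasi-isomorphisms, and
$E$ maps isomorphically onto the cohomology of each of the four complexes.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:split}, $H(\Ker\Delta,D)=E=H(\cA,\Delta)$.

The map $\Delta$ identifies the cokernel of $i$ with $(\Img\Delta,-D)$,
which is acyclic. So $i$ is a quasi-isomorphism.

The cycles of $(\Ker D,\Delta)$ are $E\oplus(\Ker D\cap\Img\Delta)$. By
acyclicity,
$$\Ker D\cap\Img\Delta=D\Delta\cA=\Delta D\cA
\subset\Delta(\Ker D)\subset\Ker D\cap\Img\Delta.$$
So the second summand consists exactly of the boundaries. Thus
$H(\Ker D,\Delta)=E$, and $j$ induces the identity of $E$.
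\end{proof}

\section{Formal Frobenius manifold structure and its potential}

Take a homogeneous basis $\alpha_0=1,\alpha_1,\dots,\alpha_N$ of $\cH$ and
put $e_p=T^{-1}\alpha_p$. Note that $e_0=1$. By Theorem \ref{thm:quasi},
the classes of the $e_p$ form an $R$-basis of $H^*_K(M)$. By Lemma
\ref{lm:T}, $e_p-\alpha_p\in\Img\Delta$, and by (\ref{eqn:integral}),
$\Img\Delta$ pairs to zero with $\Ker\Delta$. Hence
$$\int_Me_p\wedge e_q=\int_M\alpha_p\wedge\alpha_q.$$
This is a real matrix, invertible by Poincar\'e duality. So conditions (a)
and (b) of Theorem \ref{thm:BKM} hold over $R$, and (c) is Theorem
\ref{thm:quasi}. With Proposition \ref{prop:DGBV}, this proves the main
theorem.

\begin{theorem}[Cao--Zhou]\label{thm:main}
Suppose a compact connected Lie group $K$ acts on a closed K\"ahler
manifold $M$ by holomorphic isometries, and the action is Hamiltonian. Then
the DGBV construction applies to the Cartan model over the ring
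$S(\fk^*)^K$, and makes $H^*_K(M)$ a formal Frobenius manifold with
identity over this ring.
\end{theorem}

We close by showing that $T$ also gives the solution $\Gamma$ explicitly.
This is not needed for Theorem \ref{thm:main}.

\begin{proposition}
The equation
\begin{equation}\label{eqn:Gamma}
T\Gamma=x^p\alpha_p+\tfrac12\Delta h(\Gamma^2)
\end{equation}
has a unique solution $\Gamma\in\cA[[x]]$ without constant term, and it is
a normalized universal solution.
\end{proposition}

\begin{proof}
The equation says that $\Gamma_1=x^pe_p$ and that
$\Gamma_m=\frac12\Delta T^{-1}h\sum_{0<r<m}\Gamma_r\Gamma_{m-r}$ for
$m\ge2$. So $\Gamma$ exists, is unique and even, and $\Gamma-\Gamma_1$ is
$\Delta$-exact. In particular $\Delta\Gamma=0$. Let $\Gamma'$ be the value
of $\Gamma$ at $x^0=0$. Since $\Delta h=-h\Delta$ kills $1$ and $\Gamma'$,
the series $x^0+\Gamma'$ also solves (\ref{eqn:Gamma}). Hence $x^0$ occurs
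only in $\Gamma_1$.

Put $\beta=\Delta(\Gamma^2)=[\Gamma\bullet\Gamma]$ and
$F=D\Gamma+\frac12\beta$. We must show that $F=0$. Lemma \ref{lm:T} gives
$TD\Gamma=dT\Gamma=-\frac12dh\beta$, and (\ref{eqn:Hodge}) gives
$T\beta=dh\beta+hD\beta$. The derivation rule
$[\Gamma\bullet\Gamma^2]=2\Gamma\beta$ reads
$\Delta(\Gamma^3)=3\Gamma\beta$, so $\Delta(\Gamma\beta)=0$. Therefore
$$TF=\tfrac12hD\beta=-h\Delta(\Gamma D\Gamma)=-h\Delta(\Gamma F).$$
If $F$ were nonzero, the right side would have higher order in $x$ than the
left. So $F=0$.
\end{proof}

Since $T\Gamma=\Gamma-\Delta h(\mu\Gamma)$, equation (\ref{eqn:Gamma}) can
be written as
$$\Gamma=x^p\alpha_p+\Delta d^*G\bigl(\mu\Gamma+\tfrac12\Gamma^2\bigr).$$
Expanding in $x$ and $\Theta$ gives the recursions of
\cite[\S6]{Cao-Zho1}. Thus (\ref{eqn:potential}) is the same potential as
the one found there. Setting $\Theta=0$ removes the term $\mu\Gamma$ and
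leaves the solution and the potential for the ordinary de Rham cohomology
of $M$.

\begin{thebibliography}{99}

\bibitem{All} C. Allday,
{\em Canonical equivariant extensions using classical Hodge theory},
arXiv:math/0406490.

\bibitem{All-Pup} C. Allday, V. Puppe,
{\em The minimal Hirsch--Brown model via classical Hodge theory},
arXiv:math/0408188.

\bibitem{Bar-Kon} S. Barannikov, M. Kontsevich,
{\em Frobenius manifolds and formality of Lie algebras of polyvector
fields}, Internat. Math. Res. Notices (1998), no. 4, 201--215.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne,
{\em Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{Cao-Zho1} H.-D. Cao, J. Zhou,
{\em Formal Frobenius manifold structure on equivariant cohomology},
arXiv:math/9903024.

\bibitem{Cao-Zho2} H.-D. Cao, J. Zhou,
{\em DGBV algebras and mirror symmetry}, arXiv:math/0006123.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan,
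{\em Real homotopy theory of K\"ahler manifolds},
Invent. Math. {\bf 29} (1975), 245--274.

\bibitem{Dub} B. Dubrovin,
{\em Geometry of 2D topological field theories},
Lecture Notes in Math. {\bf 1620}, Springer, 1996, 120--348.

\bibitem{Kos} J.-L. Koszul,
{\em Crochet de Schouten--Nijenhuis et cohomologie},
Ast\'erisque, hors s\'erie (1985), 257--271.

\bibitem{Lin-Sja} Y. Lin, R. Sjamaar,
{\em Equivariant symplectic Hodge theory and the $d_G\delta$-lemma},
arXiv:math/0310048.

\bibitem{Lin-Yan} Y. Lin, X. Yang,
{\em Equivariant formality of Hamiltonian transversely symplectic
foliations}, Pacific J. Math. {\bf 298} (2019), 59--82.

\bibitem{Man} Yu. I. Manin,
{\em Three constructions of Frobenius manifolds: a comparative study},
arXiv:math/9801006.

\end{thebibliography}

\end{document}
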